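\documentclass[runningheads]{llncs}

\usepackage{amssymb,amsmath}
\usepackage{booktabs}
\usepackage{fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\prmu}{\mathit{prmu}}

\begin{document}

\title{Flow Shops with Short Operations:\\ Three Machines versus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Minimizing the makespan of a flow shop is easy on two machines and strongly $\NP$-hard on three. The hardness proof needs long operations, which leaves open whether the problem is fixed-parameter tractable in the maximum processing time $p_{\max}$.

\quad We show that it is on three machines, and also on four machines that must process the jobs in the same order. We rearrange an optimal sequence so that the job types are spread evenly wherever there is room, and we describe the result by integer programs whose dimension depends only on $p_{\max}$. Given the number of jobs of each type in binary, we find the optimal makespan of $n$ jobs in time $2^{p_{\max}^{O(1)}}(\log n)^{O(1)}$.

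\quad For unrestricted flow shops, three machines are the limit. On four machines there is a \emph{fixed finite set of job types} for which the problem with binary multiplicities is $\PSPACE$-complete. The same holds for two-machine job shops, and for permutation flow shops with some fixed number of machines. When the jobs are listed one by one, the four-machine problem is equivalent under parameterized reductions to simulating a nondeterministic Turing machine for $n$ steps on a tape of $k\log n$ bits.
\end{abstract}

\section{Introduction}

The flow shop is one of the oldest models in scheduling. Each of $n$ jobs passes through machines $M_1,\dots,M_m$ in this order, and we want to finish all jobs as early as possible. The problem is denoted by $Fm||C_{\max}$, and by $Fm|\prmu|C_{\max}$ if all machines must process the jobs in the same order. Johnson~\cite{Johnson} solved the case $m=2$ in 1954. The case $m=3$ is strongly $\NP$-hard~\cite{GJS}.

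A problem is \emph{fixed-parameter tractable} ($\FPT$) for a parameter $k$ if instances $I$ can be solved in time $f(k)\cdot|I|^{O(1)}$. Mnich and Wiese~\cite{MW} proved that makespan minimization on identical parallel machines is $\FPT$ for the maximum processing time $p_{\max}$. Their idea has two steps. An exchange argument shows that some optimal solution spreads the jobs of each type almost evenly. The decisions that remain then fit into an integer program of bounded dimension.

It is natural to ask the same question for flow shops: \emph{is $Fm||C_{\max}$ fixed-parameter tractable for $p_{\max}$?} As far as we know, this has been open for every $m\ge3$. Dynamic programming over the numbers of waiting jobs takes time $n^{f(m,p_{\max})}$, and fast algorithms come within $m^{O(1)}p_{\max}$ of the optimum~\cite{Barany,Sev}. The difficulty in removing this error is that the order of the jobs matters. An integer program sees only how many jobs of each type are used, whereas a flow shop imposes a condition on every prefix of the sequence.

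With bounded processing times there are few job types, so an instance can also be given by listing the number of jobs of each type in binary. This is the \emph{high-multiplicity encoding}~\cite{HS,BCGK}. Here a schedule can be exponentially longer than the input, and even membership in $\NP$ is in question. We treat both encodings.

\subsection{Our Contributions}

In Section~\ref{sec:alg} we prove that $F3||C_{\max}$ and $F4|\prmu|C_{\max}$ are $\FPT$ for $p_{\max}$ in both encodings. We view a job sequence as a walk in $\N^3$ whose coordinates measure the lag between consecutive machines. Where the lags are large, we spread the job types evenly. This is the balancing step of Mnich and Wiese, applied to periods of time instead of machines. Where at most one lag is large, the possible sequences form a context-free language. An exchange argument shows that $p_{\max}^{O(1)}$ pieces of these two kinds, together with single jobs, always suffice. Each piece is captured by few linear constraints.

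In Section~\ref{sec:hard} we show that one more machine changes the picture completely. For a fixed finite set of job types, $F4||C_{\max}$ is $\PSPACE$-complete in the high-multiplicity encoding. In our reduction the two outer machines force certain jobs never to wait, and these jobs act as a finite control. Other jobs wait between $M_2$ and $M_3$ and act as counters. Hence, unless $\mathsf{P}=\PSPACE$, high-multiplicity $Fm||C_{\max}$ is $\FPT$ exactly when $m\le3$. Unless $\NP=\PSPACE$, optimal schedules on four machines have no short, efficiently checkable descriptions. We prove the same hardness for job shops on two machines and for permutation flow shops on a large fixed number of machines.

Finally, in Section~\ref{sec:explicit} we consider the hard cases when the jobs are listed one by one. We do not prove $\mathsf{W}[1]$-hardness. We prove instead that they are equivalent to a generic problem of nondeterministic simulation, which identifies the exact assumption under which they are not $\FPT$. Table~\ref{tab:results} lists the results.

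\begin{table}
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llll}
\toprule
Problem & Parameters & Binary multiplicities & Jobs listed one by one\\
\midrule
$F3||C_{\max}$ & $p_{\max}$ & $\FPT$ & $\FPT$\\
$F4|\prmu|C_{\max}$ & $p_{\max}$ & $\FPT$ & $\FPT$\\
$F4||C_{\max}$ & $p_{\max}$ & $\PSPACE$-complete & equivalent to BA\\
$J2||C_{\max}$, $\le12$ operations per job & $p_{\max}$ & $\PSPACE$-complete & equivalent to BA\\
$F|\prmu|C_{\max}$ & $m$ and $p_{\max}$ & $\PSPACE$-complete & equivalent to BA\\
\bottomrule
\end{tabular}
\medskip
\caption{Overview of the results. $\PSPACE$-completeness holds for constant values of the parameters. BA is the problem \textsc{Bounded Acceptance} from Section~\ref{sec:explicit}.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\textbf{Shop Scheduling.} For fixed $m$, the flow shop has a polynomial-time approximation scheme~\cite{Hall}. If $m$ is part of the input, it is $\NP$-hard to decide whether makespan $4$ is possible~\cite{Short}, so $p_{\max}$ alone is too weak a parameter. The work closest to our algorithm uses the Steinitz lemma to order the jobs evenly, which gives the additive guarantees mentioned above; see B\'ar\'any~\cite{Barany} and the survey by Sevast'janov~\cite{Sev}. In an open shop such methods give an optimal schedule once the maximum load is large compared with $m$ and $p_{\max}$~\cite{Fiala}, so that problem is $\FPT$ for these two parameters. Two-machine job shops are $\NP$-hard with processing times $1$ and $2$ if jobs may have arbitrarily many operations~\cite{LRK}.

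\medskip\noindent
\textbf{Fixed-Parameter Tractability.} The results of Mnich and Wiese~\cite{MW} concern single and parallel machines, and have been extended to many further problems of this kind~\cite{KK}. Mnich and van Bevern~\cite{MvB} survey the area and its open problems. High-multiplicity bin packing is polynomial for any fixed number of item types~\cite{GR}, and Koana and Kumabe~\cite{KoKu} recently showed it to be $\FPT$. Our hardness result rules out an analogue for flow shops, unless $\mathsf{P}=\PSPACE$.

\medskip\noindent
\textbf{Counter Systems.} We borrow several ideas from the theory of Petri nets. Treating the parts of a walk near the axes separately from the rest is standard for two-dimensional vector addition systems~\cite{HP,BFGHM}. Enforcing zero tests by counting token moves goes back to Czerwi\'nski et al.~\cite{CLLLM}. Draghici, Haase and Ryzhikov~\cite{DHR} showed that reachability can be $\PSPACE$-hard for one fixed system. Our reduction must in addition prescribe how often each transition is used, and realize the system on very few machines.

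\section{Minimizing the Makespan on Few Machines}
\label{sec:alg}

Let $p=p_{\max}\ge1$ and $n\ge2$. The \emph{type} of a job is the vector $t\in\{0,\dots,p\}^m$ of its processing times. The operations of a job are executed in order and without preemption, and the job may wait between them. Each machine executes its operations one after another. As usual, operations of length zero take part in this order. We may assume that all start times are integers. The \emph{load} of a machine is the total length of its operations.

On three machines some optimal schedule is a permutation schedule~\cite{Johnson}: keep $M_2$ as it is, and run $M_1$ as early and $M_3$ as late as possible in the order of $M_2$. A fourth operation of length zero does not change the makespan. It therefore suffices to solve $F4|\prmu|C_{\max}$.

We first restate the permutation problem for arbitrary $m$. Fix an integer target $T$ that is at least every load. For each $i$, add \emph{idle jobs}, which have length $1$ on $M_i$ and length $0$ elsewhere, until the load of $M_i$ is exactly $T$. Let $\mathbf n$ be the vector that gives the resulting number of jobs of each type. A job sequence is a word whose letters are types, and its \emph{count vector} gives the number of occurrences of each letter. Define the \emph{requirement} and the \emph{effect} of a type by
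\[
\rho(t)=(t_1,\dots,t_{m-1}),\qquad \delta(t)=(t_2-t_1,\dots,t_m-t_{m-1}).
\]
We extend $\delta$ linearly to count vectors. All loads are equal, so $\delta(\mathbf n)=0$.

Started at a point $x\in\N^{m-1}$, a word describes a walk in which each letter $t$ adds $\delta(t)$ to the current point. The word is \emph{legal from $x$} if the point before each letter $t$ is coordinatewise at least $\rho(t)$. Equivalently, the point after each letter $t$ is at least $(t_2,\dots,t_m)$.

\begin{lemma}\label{lem:word}
A permutation schedule of makespan at most $T$ exists if and only if some word with count vector $\mathbf n$ is legal from the origin.
\end{lemma}
\begin{proof}
For a prefix of a word, let $S_i$ be its total processing time on $M_i$. The prefix ends at the point $(S_2-S_1,\dots,S_m-S_{m-1})$. So $t$ may be appended if and only if $S_i+t_i\le S_{i+1}$ for all $i<m$. Given a legal word, we run this job on $M_i$ during $[S_i,S_i+t_i]$. The schedule is feasible and ends at time $T$, and we delete the idle jobs.

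Conversely, go through the jobs of a permutation schedule in order. We maintain that $S_1,\dots,S_m$ are the completion times of the previous job, initially zero. The next job has start times $s_1\le\dots\le s_m$ with $s_i\ge S_i$. Append idle jobs to raise $S_m$ to $s_m$, then $S_{m-1}$ to $s_{m-1}$, and so on. This is legal since $S_1\le\dots\le S_m$ holds throughout. Then append the job, which is legal since $s_i+t_i\le s_{i+1}$. After the last job, raise all $S_i$ to $T$ in the same way. \qed
\end{proof}

For the rest of this section let $m=4$, so that points have three coordinates. There are $d=(p+1)^4$ types. We use the two thresholds
\[
L=(d+1)p\qquad\text{and}\qquad H=L(p+1).
\]
A point $x\in\N^3$ and a count vector $v$ form a \emph{balanced pair} if each coordinate $i$ satisfies one of the following conditions.
\begin{description}
\item[(B1)] We have $x_i\ge L$ and $x_i+\delta_i(v)\ge L$.
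\item[(B2)] Every type $t$ with $v_t>0$ has $\delta_i(t)=0$ and $\rho_i(t)\le x_i$.
\end{description}
For such a pair it is enough to distribute each type evenly.

\begin{lemma}\label{lem:even}
If $(x,v)$ is a balanced pair, then some word with count vector $v$ is legal from $x$.
\end{lemma}
\begin{proof}
Let $N=\sum_tv_t$. We build the word in rounds $k=1,\dots,N$. Round $k$ contains
$\lfloor kv_t/N\rfloor-\lfloor(k-1)v_t/N\rfloor\in\{0,1\}$
letters of type $t$, in any order. A coordinate with (B2) is constant and meets all requirements. Consider a coordinate $i$ with (B1). At any moment of round $k$, the number of letters $t$ used so far differs from $(k-1)v_t/N$ by at most one. Hence the coordinate differs by at most $dp$ from $x_i+\frac{k-1}{N}\delta_i(v)\ge L$. It is therefore at least $p$, which meets every requirement. \qed
\end{proof}

Call a point \emph{wide} if at least two of its coordinates are at least $H$. A \emph{piece} is a block of consecutive letters of a word, together with the point where it starts. It is \emph{narrow} if it visits no wide point, counting both of its ends. It is \emph{balanced} if its start point and its count vector form a balanced pair. The next lemma is our exchange argument.

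\begin{lemma}\label{lem:normal}
If some word with count vector $\mathbf n$ is legal from the origin, then there is such a word that splits into at most $40H$ pieces, each of which is narrow, balanced, or a single letter.
\end{lemma}
\begin{proof}
Call a legal piece \emph{flat} if some coordinate is constant along it and smaller than $H$. A flat piece splits into at most five pieces of the allowed kinds. To see this, mark the points at which both other coordinates are at least $L$. No unmarked point is wide, so if nothing is marked, the piece is narrow. Otherwise the part between the first and the last marked point is balanced, with (B2) for the constant coordinate and (B1) for the others. The parts before and after it each consist of at most one narrow piece and one letter.

Now take a legal word with count vector $\mathbf n$. If it visits no wide point, it is narrow. Otherwise let $\sigma$ be its part between the first wide point $x$ and the last wide point $y$. The parts before and after $\sigma$ each consist of at most one narrow piece and one letter. Choose $i$ such that the two coordinates of $x$ other than $i$ are at least $H$. Choose $i'$ in the same way for $y$.

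We define a prefix $\sigma_1$ and a suffix $\sigma_2$ of $\sigma$. If $x_i\ge L$, then $\sigma_1$ is empty. Otherwise it is the shortest prefix containing $L$ letters that raise coordinate $i$, or all of $\sigma$ if there is no such prefix. If $y_{i'}\ge L$, then $\sigma_2$ is empty. Otherwise it is the shortest suffix containing $L$ letters that lower coordinate $i'$, or all of $\sigma$ if there is no such suffix.

\emph{Case 1: every letter of $\sigma$ lies in $\sigma_1$ or $\sigma_2$.} If $\sigma_1$ is not empty, coordinate $i$ starts below $L$ and is raised at most $L$ times in $\sigma_1$. So it stays below $L+Lp=H$ and is lowered fewer than $H$ times. Thus $\sigma_1$ splits into at most $2H$ single letters and $2H+1$ flat pieces. Reading backwards from $y$, the same holds for $\sigma_2$, and hence for its part outside $\sigma_1$. The whole word has at most $4+2(2H+5(2H+1))\le40H$ pieces.

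\emph{Case 2: some letter lies in neither.} Then $\sigma_1$ and $\sigma_2$ are disjoint, and each of them is empty or contains exactly $L$ letters of the kind in its definition. Move these letters of $\sigma_1$ to the front of $\sigma$ and these letters of $\sigma_2$ to its back, keeping their relative order.

A letter moved to the front passes only letters that do not raise coordinate $i$. So the value of coordinate $i$ before it does not decrease. The other two coordinates start at $H$ or more and lose at most $Lp$, so they remain at least $L\ge p$. Hence the front part is legal, and it ends at a point with all coordinates at least $L$. This is also true if it is empty.

Symmetrically, a letter moved to the back passes only letters that do not lower coordinate $i'$. So the value of coordinate $i'$ after it does not decrease. By the second form of the definition of legality, the back part is legal, and it starts at a point with all coordinates at least $L$. The remaining letters therefore satisfy (B1) in every coordinate, and Lemma~\ref{lem:even} orders them legally. We obtain at most $2L+5$ pieces. \qed
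\end{proof}

Balanced pieces are described by linear constraints. To do the same for narrow pieces, we write their start point in unary with three new letters $\xi_1,\xi_2,\xi_3$.

\begin{lemma}\label{lem:grammar}
In time $p^{O(1)}$ we can construct a context-free grammar in Chomsky normal form that generates exactly the words $\xi_1^{x_1}\xi_2^{x_2}\xi_3^{x_3}\sigma$ in which $\sigma$ is nonempty, legal from $x$, and narrow when started at $x$.
\end{lemma}
\begin{proof}
Treat $\xi_i$ as a letter with no requirement that adds one to coordinate $i$. A pushdown automaton checks the form of the word and follows its walk from the origin. It keeps the residues of the three coordinates modulo $H$ in its state. At a point that is not wide, at most one of the three quotients is positive. The automaton stores this quotient in unary on the stack, using a symbol that names the coordinate.

Since $p\le H$, the state and the top of the stack determine whether the next letter is allowed and how the quotients change. Each quotient changes by at most one. The automaton first pops a symbol if needed. It can then tell whether two quotients are positive, in which case it rejects. Otherwise it pushes a symbol if needed. It has $p^{O(1)}$ states and transitions, and the textbook conversions to a grammar in Chomsky normal form take polynomial time~\cite{HU}. \qed
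\end{proof}

We need two known results. For a production $r$, let $\mathrm{lhs}(r)$ be its left-hand side and let $\#_A(r)$ count the occurrences of $A$ on its right-hand side.

\begin{theorem}[Esparza~\cite{Esparza}; see also~\cite{VSS}]\label{thm:esparza}
Consider a context-free grammar, a string containing each nonterminal $A$ exactly $\mu_A$ times, and numbers $z_r\in\N$. A terminal word can be derived from the string by using each production $r$ exactly $z_r$ times if and only if both of the following hold.
\begin{description}
\item[(a)] For every nonterminal $A$ we have $\mu_A+\sum_r\#_A(r)z_r=\sum_{r:\,\mathrm{lhs}(r)=A}z_r$.
\item[(b)] For every $r$ with $z_r>0$, the nonterminal $\mathrm{lhs}(r)$ is reachable from a nonterminal of the string through productions $r'$ with $z_{r'}>0$.
\end{description}
\end{theorem}

\begin{theorem}[Lenstra~\cite{Lenstra}, Kannan~\cite{Kannan}]\label{thm:kannan}
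Given a system of linear inequalities with $k$ variables and encoding length $\ell$, one can find an integer solution, or decide that there is none, in time $k^{O(k)}\ell^{O(1)}$.
\end{theorem}

We now define the integer programs. Guess the number $q\le40H$ of nonempty pieces and the kind of each piece. Piece $k$ has nonnegative integer variables $v^{(k)}$ for its count vector and $x^{(k)}$ for its start point. They must satisfy
\begin{equation}\label{eq:ip}
\sum_{k=1}^qv^{(k)}=\mathbf n,\qquad x^{(k)}=\sum_{k'<k}\delta(v^{(k')})\quad\text{for }k=1,\dots,q.
\end{equation}
The remaining constraints depend on the kind of the piece.
\begin{itemize}
\item For a single letter, guess its type $t$. Require that $v^{(k)}$ is the unit vector of $t$ and that $x^{(k)}\ge\rho(t)$.
\item For a balanced piece, guess the support of $v^{(k)}$, and guess for each coordinate which of (B1) and (B2) holds. Both conditions are then linear.
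\item For a narrow piece, guess a set $R$ of productions of the grammar from Lemma~\ref{lem:grammar} that satisfies (b) for the start symbol. Introduce integer variables $z_r\ge1$ for $r\in R$, set all other $z_r$ to zero, and impose (a). Require that $x^{(k)}_i$ is the sum of the $z_r$ with right-hand side $\xi_i$, and that $v^{(k)}_t$ is the sum of the $z_r$ with right-hand side $t$.
\end{itemize}

\begin{theorem}\label{thm:fpt}
For $F3||C_{\max}$ and $F4|\prmu|C_{\max}$, the optimal makespan can be computed from the multiplicities of the job types in time $2^{p_{\max}^{O(1)}}(\log n)^{O(1)}$. An optimal schedule can be listed in additional time $n\,(p_{\max}\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
If makespan $T$ is possible, then one of the programs is feasible by Lemmas~\ref{lem:word}, \ref{lem:normal} and~\ref{lem:grammar} and Theorem~\ref{thm:esparza}. Conversely, take a solution of one of the programs. For each $k$ there is a word with count vector $v^{(k)}$ that is legal from $x^{(k)}$. This follows from Lemma~\ref{lem:even} for balanced pieces and from Theorem~\ref{thm:esparza} for narrow ones. By~\eqref{eq:ip} the concatenation of these words is legal from the origin and has count vector $\mathbf n$. So makespan $T$ is possible.

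There are $2^{p^{O(1)}}$ guesses, and each program has $p^{O(1)}$ variables and constraints. We solve them by Theorem~\ref{thm:kannan} and find the least feasible $T\le4np$ by binary search.

To list the schedule, we use the rounds of Lemma~\ref{lem:even} for balanced pieces. For a narrow piece we build a leftmost derivation. In each step we choose a production after which (a) and (b) still hold for the current string and the unused productions. Such a production exists by Theorem~\ref{thm:esparza}. The derived word has length $O(np)$, and so does its derivation, since the grammar is in Chomsky normal form. \qed
\end{proof}

\section{Hardness for a Fixed Set of Job Types}
\label{sec:hard}

The algorithm above relies on a single order of the jobs. On four machines an optimal schedule may have to reorder the jobs between $M_2$ and $M_3$, and we show that this is enough to simulate arbitrary computations. We also consider \emph{job shops}, in which the type of a job is an arbitrary sequence of operations, each with a machine and a length.

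\begin{theorem}\label{thm:pspace}
For each of the following problems there is a fixed finite set of job types such that, given their multiplicities and a target $T$ in binary, it is $\PSPACE$-complete to decide whether makespan at most $T$ is possible:
\begin{enumerate}
\item $Fm||C_{\max}$, for each fixed $m\ge4$;
\item $J2||C_{\max}$, with at most $12$ operations per job;
\item $Fm|\prmu|C_{\max}$, for some fixed $m$.
\end{enumerate}
\end{theorem}

All three reductions start from the same problem about walks in a graph, which we treat first.

\subsection{Walks with Prescribed Multiplicities}

A \emph{walk system} consists of a directed graph $G$ on vertices $1,\dots,r$, with $r\ge2$ and without loops or parallel edges, and a set $\Pi$ of ordered pairs of edges. No edge occurs in two pairs, and the two edges of a pair have no common endpoint. Multiplicities $n_e\in\N$ are \emph{admissible} if $n_e=n_f$ for all $(e,f)\in\Pi$ and every vertex $v$ satisfies
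\begin{equation}\label{eq:flow}
N_v:=[v=1]+\sum_{e\text{ enters }v}n_e=[v=r]+\sum_{e\text{ leaves }v}n_e .
\end{equation}
Here $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Put $N=\sum_vN_v=1+\sum_en_e$. A \emph{valid walk} leads from $1$ to $r$ and traverses each edge $e$ exactly $n_e$ times. In addition, for each $(e,f)\in\Pi$, no prefix of it contains $f$ more often than $e$. So a pair is a counter that $e$ increments and $f$ decrements.

Let $\mathcal M$ be a nondeterministic Turing machine with one tape over $\{0,1\}$, and let $k,\ell\ge1$. We say that $\mathcal M$ \emph{accepts $w\in\{0,1\}^{k\ell}$ within bounds} if, started on the first cell of $w$, it can accept in at most $2^\ell$ steps without leaving these $k\ell$ cells.

\begin{lemma}\label{lem:walk}
From $\mathcal M$ and $k$ we can construct a walk system of size $(|\mathcal M|+k)^{O(1)}$ with the following property. Given $\ell$ and $w$, we can compute in time $(|\mathcal M|+k+\ell)^{O(1)}$ admissible multiplicities with $N\le(|\mathcal M|+k)^{O(1)}8^\ell$ such that a valid walk exists if and only if $\mathcal M$ accepts $w$ within bounds.
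\end{lemma}
\begin{proof}
The first two steps adapt known constructions~\cite{Minsky,CLLLM,DHR}. The last two make the multiplicities predictable and give each counter a single incrementing and a single decrementing edge.

\medskip\noindent\emph{Step 1: a counter program.} A counter program is a nondeterministic finite automaton whose instructions increment a counter, decrement a positive counter, or verify that a counter is zero. Split the tape into $k$ blocks of $\ell$ cells. For each block keep two stacks, holding its cells to the left of the head and its other cells. The state records the block that contains the head. A stack is stored as a binary number with a leading $1$, which is less than $B=2^{\ell+1}$. With one scratch counter, pushing, popping and testing for emptiness take $O(B)$ instructions each. One more counter starts at $2^\ell$ and is decremented in each simulated step.

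The program depends only on $\mathcal M$ and $k$. If it accepts, then $\mathcal M$ accepts $w$ within bounds. Conversely, in that case it has an accepting run with counter values at most $B$ and at most $Z=c\,4^\ell$ instructions, where $c$ is an absolute constant. We add a counter that is always zero, and a loop at the accepting state that tests it.

\medskip\noindent\emph{Step 2: a Petri net.} A Petri net has places that hold tokens. A transition first consumes one token from each of certain places, which must be possible, and then produces one token in each of certain places. We use a place for each state, two places $x,\bar x$ for each counter $x$, and two places $\mathit{budget}$ and $\mathit{score}$. An increment of $x$ leading from state $q$ to state $q'$ becomes the transition $q+\bar x\to q'+x$. A decrement becomes $q+x\to q'+\bar x$. A zero test gets two new state places $q_1,q_2$ and the five transitions
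\[
q+\mathit{budget}\to q_1,\quad q_1+\bar x\to q_1+x+\mathit{score},\quad q_1\to q_2,\quad q_2+x\to q_2+\bar x+\mathit{score},\quad q_2\to q'.
\]
The initial marking $\mu$ has one token on the initial state, $Z$ tokens on $\mathit{budget}$, and none on $\mathit{score}$. It has the initial counter value on each $x$, and $x+\bar x=B$. The target marking $\nu$ has one token on the accepting state and $2BZ$ tokens on $\mathit{score}$.

Suppose that a firing sequence leads from $\mu$ to a marking that is at least $\nu$. Throughout, exactly one state place is marked and $x+\bar x=B$. There are at most $Z$ tests, and all of them are completed. Let $x_0,x_1,x_2$ be the values of $x$ at the start of a test, at the move from $q_1$ to $q_2$, and at its end. The test scores $(x_1-x_0)+(x_1-x_2)\le2B$, and equality requires $x_0=x_2=0$. A total score of $2BZ$ forces equality in every test. So the sequence describes an accepting run of the program.

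Conversely, take the accepting run from Step~1 and extend it by the loop until it has exactly $Z$ tests. It gives such a firing sequence of length at most $K=Z(2B+4)=O(8^\ell)$.

\medskip\noindent\emph{Step 3: fixing the multiplicities.} We build a graph in which some edges increment or decrement a place. It has hubs $h_0,\dots,h_4$ and five unlabelled edges of multiplicity one,
\begin{equation}\label{eq:hubs}
h_0h_1,\quad h_1h_2,\quad h_2h_3,\quad h_3h_1,\quad h_1h_4 .
\end{equation}
For each transition, attach to $h_1$ a cycle of multiplicity $K$ whose edges perform first its decrements and then its increments. Let $\kappa$ be the number of tokens consumed if every transition fires once, and let $\Delta_x\ge-\kappa$ be the resulting change of place $x$. For each place $x$ attach four loops:
\begin{center}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lcccc}
\toprule
hub & $h_0$ & $h_2$ & $h_3$ & $h_4$\\
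action on $x$ & increment & decrement & increment & decrement\\
multiplicity & $\mu_x$ & $\nu_x$ & $\nu_x+\kappa K$ & $\mu_x+\kappa K+\Delta_xK$\\
\bottomrule
\end{tabular}
\end{center}
In total, each place is incremented as often as it is decremented. We ask for a walk from $h_0$ to $h_4$ with these multiplicities along which no place, starting from zero, becomes negative.

Such a walk must use the edges~\eqref{eq:hubs} in the listed order. It therefore loads $\mu$ at $h_0$, fires transitions during its first stay at $h_1$, and then subtracts all of $\nu$ at $h_2$. This gives a firing sequence as in Step~2. Conversely, given such a sequence of length at most $K$, we execute it during the first stay at $h_1$. After $h_2$ and $h_3$, every place has at least $\kappa K$ tokens. So the unused copies of the cycles can be traversed in any order during the second stay at $h_1$. The loops at $h_4$ then remove exactly the tokens that remain.

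\medskip\noindent\emph{Step 4: one edge per action.} For each place $x$ create two \emph{service edges} $e_x^+$ and $e_x^-$ on four new vertices, and add $(e_x^+,e_x^-)$ to $\Pi$. Consider a labelled edge $g=uv$, and let $ab$ be the service edge of its action. Replace $g$ by the edges $uu_g$, $u_ga$, $bv_g$ and $v_gv$, where $u_g$ and $v_g$ are new vertices. All four get the multiplicity of $g$. Add the pair $(u_ga,\,bv_g)$ of the \emph{call} and the \emph{return} of $g$ to $\Pi$. The multiplicity of a service edge is the total multiplicity of its calls. Number the vertices so that $h_0=1$ and $h_4=r$. This is a walk system with admissible multiplicities.

In any walk from $h_0$ to $h_4$, each call is followed by its service edge and then by some return. In a valid walk this is the return of the same edge $g$: by induction, $g$ is the only edge with more calls than returns at that moment. Valid walks thus correspond exactly to the walks from Step~3. The bounds on the size and on $N$ follow from the construction. \qed
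\end{proof}

\subsection{Flow Shops with Four Machines}

Fix a walk system with admissible multiplicities. We represent each visit of a vertex by a job that will not be able to wait. Two consecutive such jobs leave one gap on $M_2$ and one on $M_3$. The lengths of these gaps identify the edge between the two vertices.

Let $U=10r(r+3)$ and $D=4U$. For a vertex $v$ put
\[
a_v=2U+v,\qquad b_v=U+(r+1)v,\qquad c_v=U-(r+2)v,
\]
so that $a_v+b_v+c_v=D$. For any two vertices $u,v$ put
\[
g(uv)=a_v-b_u=U+v-(r+1)u,\qquad h(uv)=a_u-c_v=U+u+(r+2)v .
\]
Both $g$ and $h$ are injective. The values of $b$, $c$, $g$ and $h$ lie in $[0.9U,1.1U]$, and those of $a$ lie in $[2U,2.1U]$. The instance has the following jobs.
\begin{itemize}
\item For each vertex $v$, there are $N_v$ \emph{vertex jobs} $(a_v,b_v,c_v,a_v)$.
\item For each $(e,f)\in\Pi$, there are $n_e$ \emph{counter jobs} $(0,g(e),h(f),0)$.
\item For each edge $e$ that is not the first edge of a pair, there are $n_e$ jobs $(0,g(e),0,0)$. For each edge $f$ that is not the second edge of a pair, there are $n_f$ jobs $(0,0,h(f),0)$.
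\item There are six \emph{boundary jobs}: $\alpha=(0,0,0,D)$, $\omega=(D,0,0,0)$, $(0,a_1,0,0)$, $(0,D-b_r,0,0)$, $(0,0,D-c_1,0)$ and $(0,0,a_r,0)$.
\end{itemize}
The types depend only on the walk system. Each edge $e$ contributes $n_e$ \emph{edge operations} of length $g(e)$ on $M_2$, and $n_e$ of length $h(e)$ on $M_3$. By~\eqref{eq:flow}, all four machines have load
\[
T=D+\sum_vN_va_v .
\]

\begin{lemma}\label{lem:f4}
This instance has a schedule of makespan at most $T$ if and only if a valid walk exists.
\end{lemma}
\begin{proof}
Consider a schedule of makespan at most $T$. Every machine is busy throughout $[0,T]$. On each machine, the sum of length times midpoint over all operations is therefore $T^2/2$. Let $s_j$ and $s'_j$ be the start times of job $j$ on $M_1$ and $M_4$, and write $a(j)$ for the first processing time of a vertex job $j$. Comparing the sums for $M_1$ and $M_4$ gives
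\[
\sum_{\text{vertex jobs }j}a(j)\,(s'_j-s_j)=D\,(s_\omega-s'_\alpha).
\]
Each vertex job has $s'_j-s_j\ge D$, so the left side is at least $D(T-D)$. The right side is at most $D(T-D)$. Hence equality holds throughout. No vertex job waits, $\alpha$ is first on $M_4$, and $\omega$ is last on $M_1$.

Let $v_1,\dots,v_N$ be the vertices of the vertex jobs in their order on $M_1$. They start at times $\tau_1=0$ and $\tau_{k+1}=\tau_k+a_{v_k}$, and we put $\tau_{N+1}=T-D$. Their operations leave the following gaps on the middle machines, where $1\le k<N$.
\begin{center}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{lcccc}
\toprule
 & first length & inner gap $k$ & its length & last length\\
\midrule
$M_2$ & $a_{v_1}$ & $[\tau_{k+1}+b_{v_k},\ \tau_{k+2}]$ & $g(v_kv_{k+1})$ & $D-b_{v_N}$\\
$M_3$ & $D-c_{v_1}$ & $[\tau_k+D,\ \tau_{k+1}+D-c_{v_{k+1}}]$ & $h(v_kv_{k+1})$ & $a_{v_N}$\\
\bottomrule
\end{tabular}
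\end{center}
The other operations must fill these gaps exactly. On $M_2$, the operation of length $D-b_r\ge2.9U$ fits only into the last gap. It leaves at most $0.1U$, which is too short for any other positive operation, so $v_N=r$. The operation of length $a_1$ then fits only into the first gap, and in the same way $v_1=1$. Each inner gap holds exactly one edge operation, since two are too long. As $g$ is injective, $v_1,\dots,v_N$ is a walk that traverses each edge $e$ exactly $n_e$ times. On $M_3$, the two boundary operations likewise fill the first and the last gap. So inner gap $k$ of $M_3$ holds an operation of the edge $v_kv_{k+1}$.

Consider a counter job of $(e,f)$ that uses inner gap $k$ on $M_2$ and inner gap $l$ on $M_3$. Then $k\ne l$, because $e\neq f$. Its two operations are in the correct order if and only if $\tau_{k+2}\le\tau_l+D$. If $k>l$, this fails, since $\tau_{k+2}\ge\tau_l+6U$. If $k<l$, it holds, since $\tau_{k+2}\le\tau_l+2.1U$. The counter jobs thus match every traversal of $f$ with a distinct earlier traversal of $e$, and the walk is valid.

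Conversely, given a valid walk $v_1,\dots,v_N$, place all positive operations as described above. For $(e,f)\in\Pi$, the $i$-th counter job uses the $M_2$-gap of the $i$-th traversal of $e$ and the $M_3$-gap of the $i$-th traversal of $f$. By the previous paragraph its operations are in the correct order. Every operation of length zero comes before or after all positive operations of its job, and we place it at time $0$ or $T$ accordingly. \qed
\end{proof}

The proof also works if jobs simply skip the machines on which they have length zero.

\subsection{Job Shops with Two Machines}

In a job shop two machines suffice, and all lengths can be positive. Let $D=r+2$. For a vertex $v$, let $W_v$ be a block of three operations of lengths $v+1$, $1$ and $D-v$. Its total length is $\Lambda=D+2$. We write $W_v^+$ if the block runs on $M_1,M_2,M_1$, and $W_v^-$ if it runs on $M_2,M_1,M_2$. The \emph{segment} of an edge $uv$ is $W_u^+W_v^-$.

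For each pair $(e,f)\in\Pi$ there are $n_e$ jobs that consist of the segment of $e$ followed by the segment of $f$. For each edge $e$ in no pair there are $n_e$ jobs that consist of its segment. We add the two jobs $\alpha=W_1^-$ and $\omega=W_r^+$. By~\eqref{eq:flow}, each of $W_v^+$ and $W_v^-$ occurs $N_v$ times. So both machines have load $T=N\Lambda$.

\begin{lemma}\label{lem:j2}
This instance has a schedule of makespan at most $T$ if and only if a valid walk exists.
\end{lemma}
\begin{proof}
Given a valid walk, run $\alpha$ during $[0,\Lambda]$ and $\omega$ during $[T-\Lambda,T]$. Run the segment of the $k$-th edge during $[(k-1)\Lambda,(k+1)\Lambda]$. Each interval $[(k-1)\Lambda,k\Lambda]$ then contains two blocks $W_v^+$ and $W_v^-$, which use opposite machines at all times. For $(e,f)\in\Pi$, the $i$-th job uses the $i$-th traversals of $e$ and $f$. These are not consecutive, since $e$ and $f$ share no endpoint. So its first segment ends no later than its second one starts.

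Conversely, consider a schedule of makespan at most $T$. Call the segments, $\alpha$ and $\omega$ \emph{parts}. The \emph{balance} of a part at time $\tau$ is the processing it has received on $M_1$ minus that on $M_2$. Both machines are always busy, so the balances sum to zero at all times. After its six operations, the segment of $uv$ has the balances
\[
u+1,\quad u,\quad D,\quad D-v-1,\quad D-v,\quad 0 .
\]
The first five are positive. Let $I_v$ be the integral of the balance of $W_v^+$ over its duration when it runs without waiting. Integrating the balance of each part over $[0,T]$ gives the following lower bounds.
\begin{itemize}
\item A segment of $uv$ contributes at least $I_u+D\Lambda-I_v$, with equality only if it does not wait between its operations.
\item The job $\omega$ contributes at least $I_r$, with equality only if it does not wait and ends at $T$.
\item The job $\alpha$ contributes at least $D\Lambda-I_1-DT$, with equality only if it starts at $0$ and does not wait. Indeed, its balance exceeds $-D$ until it is complete and equals $-D$ afterwards.
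\end{itemize}
By~\eqref{eq:flow}, these bounds sum to $ND\Lambda-DT=0$. So all of them hold with equality.

We claim that at each time $(k-1)\Lambda$, for $k=1,\dots,N$, some part begins a block $W_{v_k}^-$ and no other part is partly executed. For $k=1$ this is $\alpha$, and $v_1=1$. Suppose that the claim holds for $k$. Since $M_1$ is not idle, a new part begins at this time with a block $W_u^+$. If $u\ne v_k$, the first operations of the two blocks differ in length. The block that finishes its first operation earlier would then find its next machine occupied, but it cannot wait. Hence $u=v_k$, and the two blocks fill both machines until time $k\Lambda$. The new part is $\omega$ exactly if $k=N$. Otherwise it is the segment of an edge $v_kv_{k+1}$, which proves the claim for $k+1$.

Thus $v_1,\dots,v_N$ is a walk from $1$ to $r$ with the prescribed multiplicities. The jobs of a pair $(e,f)$ match each traversal of $f$ with a distinct earlier traversal of $e$, so the walk is valid. \qed
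\end{proof}

\subsection{Permutation Flow Shops}

In a permutation schedule we use the lags between machines as counters. First, rewrite the walk system as a Petri net with $h=r+|\Pi|$ places, one for each vertex and each pair. An edge $uv$ becomes a transition that moves a token from $u$ to $v$. It also produces a token on its pair if it is the first edge of that pair, and consumes one if it is the second. Two more transitions, of multiplicity one, produce a token on vertex $1$ and consume a token from vertex $r$. A valid walk exists if and only if, starting with no tokens, all $N+1$ transition copies can be fired in some order. Their total effect on each place is zero.

Let $m=2h$ and $R=m(N+1)$. Each transition copy becomes a job $t$. It has $t_{2i-1}=m$ if the transition consumes from place $i$, and $t_{2i}=m$ if it produces on place $i$. Its other lengths are zero. For $1\le i<h$, let $\Delta_i\ge-R$ be the total effect of these jobs on coordinate $2i$, in the notation of Section~\ref{sec:alg}. Add $R$ \emph{raising jobs} with length $1$ on the machines after $M_{2i}$ and length $0$ elsewhere. Also add $R+\Delta_i$ \emph{lowering jobs} with length $1$ on $M_1,\dots,M_{2i}$ and length $0$ elsewhere. These jobs change only coordinate $2i$, by $+1$ and $-1$ respectively. The total effect of all jobs is now zero, so all machines have the same load. Let $T$ be this load plus $m-1$.

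\begin{lemma}\label{lem:prmu}
This instance has a permutation schedule of makespan at most $T$ if and only if a valid walk exists.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:word}, with $m-1$ idle jobs for each machine. After any prefix of a word, coordinate $2i-1$ equals $m$ times the token count of place $i$, up to an error of at most $m-1$ caused by the idle jobs. A transition that consumes from place $i$ requires this coordinate to be at least $m$, so the token count must be positive. The transition jobs of a legal word therefore form a firing sequence.

Conversely, take a firing sequence. As in Lemma~\ref{lem:word}, use $i-1$ idle jobs on each $M_i$ to reach the point $(1,\dots,1)$. Continue with all raising jobs, then the firing sequence, then all lowering jobs. The transition jobs meet their requirements in the odd coordinates because they form a firing sequence. They meet them in each even coordinate because their requirements there sum to at most $R$. All coordinates remain at least $1$, which suffices for the raising and lowering jobs. We are now back at $(1,\dots,1)$, and the remaining idle jobs complete a legal word. \qed
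\end{proof}

\begin{proof}[of Theorem~\ref{thm:pspace}]
For membership, guess a schedule in chronological order. It suffices to store the time, the number of jobs of each type waiting for each of their operations, and the running operation of each machine with its completion time. For permutation schedules, guess a legal word and store the current point and the remaining counts. This takes polynomial space, and nondeterministic polynomial space equals $\PSPACE$.

For hardness, fix a one-tape machine $\mathcal M$ over $\{0,1\}$ that decides a suitably encoded $\PSPACE$-complete language in polynomial space, and let $k=1$. Given an input, choose a polynomially bounded $\ell$ such that $\mathcal M$ needs at most $\ell$ cells and $2^\ell$ steps, and pad the input to length $\ell$. Lemma~\ref{lem:walk} gives one fixed walk system, and multiplicities that are computable in polynomial time. Lemmas~\ref{lem:f4}, \ref{lem:j2} and~\ref{lem:prmu} turn them into instances over fixed sets of job types. For $m>4$ in the first statement, append operations of length zero. \qed
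\end{proof}

\subsection{Jobs Listed One by One}
\label{sec:explicit}

In the ordinary encoding the problems are in $\NP$, and polynomial for constant parameters. We compare them with the following problem, \textsc{Bounded Acceptance}. The input consists of $\mathcal M$, $k$, a word $w\in\{0,1\}^{k\ell}$, and the number $2^\ell$ in unary. The parameter is $|\mathcal M|+k$. The question is whether $\mathcal M$ accepts $w$ within bounds. This is the kind of computation that defines the class $\mathsf{XNLP}$~\cite{BGNS}, restricted to inputs that fit on the work tape.

\begin{theorem}\label{thm:explicit}
With jobs listed one by one, the decision versions of the following problems are equivalent to \textsc{Bounded Acceptance} under parameterized many-one reductions:
\begin{enumerate}
\item $F4||C_{\max}$, with parameter $p_{\max}$;
\item $J2||C_{\max}$ with at most $12$ operations per job, with parameter $p_{\max}$;
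\item $F||C_{\max}$ and $F|\prmu|C_{\max}$, with parameter $m+p_{\max}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:walk} with Lemma~\ref{lem:f4}, \ref{lem:j2} or~\ref{lem:prmu}. The resulting instance has at most $(|\mathcal M|+k)^{O(1)}8^\ell$ jobs, and its parameters are bounded in terms of $|\mathcal M|+k$. This is a parameterized reduction.

Conversely, let $\pi$ be the parameter of a scheduling instance. The number of job types is bounded in terms of $\pi$, and we may assume that $T$ is at most the total processing time. Let $w$ list the multiplicities and $T$ in binary, padded with zeros. Let $\mathcal M$ run the nondeterministic algorithm from the previous proof, where each move starts an operation, advances the time by one, or appends a letter. For some computable $\gamma$, this takes at most $\gamma(\pi)\log n$ cells and $\gamma(\pi)n^2$ steps, and $\mathcal M$ depends only on $\pi$. Take $k=\gamma(\pi)$ and $\ell=\lceil\log_2(\gamma(\pi)n^2)\rceil$. \qed
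\end{proof}

A fixed-parameter algorithm for any of these problems would have a drastic consequence. There would be a constant $c$ such that, for every $\varepsilon>0$, each language accepted nondeterministically in linear space and $2^{\varepsilon N}$ steps, on inputs of length $N$, is decidable deterministically in time $O(2^{c\varepsilon N})$. To see this, convert the machine to one binary tape, take $\ell=\lceil2\varepsilon N\rceil$, and let $k$ be a sufficiently large constant. Theorem~\ref{thm:explicit} also shows that no assumption weaker than the intractability of \textsc{Bounded Acceptance} can exclude such an algorithm.

\section{Discussion and Future Directions}

Spreading job types evenly and solving the rest in bounded dimension gives exact algorithms for flow shops with three machines, and with four machines in a common order. Once jobs may overtake each other on four machines, a fixed set of job types already encodes polynomial-space computation.

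Several questions remain. For permutation schedules we do not know where hardness begins between five machines and the large constant of Theorem~\ref{thm:pspace}. Our four-machine reduction uses operations of length zero, and it would be good to know whether they can be avoided. For two-machine job shops, one may ask how far the bound of $12$ operations per job can be lowered. On the algorithmic side, we have not optimized the exponent in Theorem~\ref{thm:fpt}. A harder question is whether $F3||C_{\max}$ stays tractable when only the number of job types is bounded and the processing times are large, as is the case for bin packing~\cite{GR,KoKu}.

\end{document}
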